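\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\LIM}{\mathrm{LIM}}
\newcommand{\RIM}{\mathrm{RIM}}
\newcommand{\TLIM}{\mathrm{TLIM}}
\newcommand{\TIM}{\mathrm{TIM}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{point}[thm]{}

\title{When is every left-invariant mean right-invariant?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an amenable locally compact group. Confirming a conjecture of Paterson, Hopfensperger showed that the topological left-invariant means on $L_\infty(G)$ are all two-sided exactly when the conjugacy classes of $G$ are precompact. We solve the same problem for arbitrary left-invariant means. Unless there is only one such mean, they are all right-invariant if and only if $G$ has a compact normal subgroup $K$ with a spectral gap such that $G/K$ has finite conjugacy classes.

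In both settings we also measure the failure exactly. The greatest norm distance from a left-invariant mean to the right-invariant means is $2-2/n$. For topological means, $n$ is the index of the subgroup of elements with precompact conjugacy class. For arbitrary means, $n$ is the least index of the FC-center in a quotient of $G$ by a compact normal subgroup with a spectral gap. No countability assumptions are made.
\end{abstract}
\maketitle

\section*{History}

\begin{point}
Throughout, $G$ is a locally compact Hausdorff group. We write $\LIM(G)$ and $\RIM(G)$ for the left- and right-invariant means on $L_\infty(G)$, and $\TLIM(G)$ and $\TIM(G)$ for the topological left-invariant and topological two-sided invariant means. The elements with precompact conjugacy class form a normal subgroup $B(G)$. Those with finite conjugacy class form the FC-center $\FC(G)$.

For amenable $G$, Paterson \cite{Pat} conjectured that $\TLIM(G)=\TIM(G)$ is equivalent to $B(G)=G$. He verified this for discrete and for compactly generated groups, and Milnes \cite{Mil} did so for $\sigma$-compact groups. Hopfensperger settled the general case in \cite{H1} and \cite[Chapter III]{H2}. The same work constructs, on every noncompact amenable group, a F\o lner net with $2^{2^\kappa}$ accumulation points, where $\kappa$ is the least number of compact sets covering $G$.
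\end{point}

\begin{que}
For which amenable groups is $\LIM(G)=\RIM(G)$?

For discrete groups Paterson's theorem gives the answer. Otherwise $\LIM(G)$ can be much larger than $\TLIM(G)$, as Granirer \cite{Gra} and Rudin \cite{Rud} discovered. Rosenblatt and Talagrand \cite{RT} took up the comparison of left, right and inversion invariance for such means.

Precompact conjugacy classes are not sufficient, as $\mathrm O(2)$ shows. Finite conjugacy classes are not necessary, because $\mathrm{SO}(3)$ has only one left-invariant mean \cite{Dri}. Corollary~\ref{main cor} answers the question for every $G$. Its criterion refers to two classical properties of compact groups, the spectral gap and uniqueness of the invariant mean, which we do not try to classify. For Lie groups and for groups that are amenable-as-discrete, Corollary~\ref{explicit} makes the criterion purely group-theoretic.
\end{que}

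\begin{que}
How far can a left-invariant mean be from every right-invariant mean?

Theorem~\ref{top thm} gives the exact distance for topological means, and shows that for noncompact $G$ it is attained at $2^{2^\kappa}$ accumulation points of one F\o lner net. Paterson's conjecture is the case of distance zero. Theorem~\ref{main thm} gives the exact distance for arbitrary means.
\end{que}

\begin{point}
The main new step is to extract a spectral gap from the weak$^*$ hypothesis that right translations fix all left-invariant means. This is done in Lemma~\ref{jordan} and Proposition~\ref{gap}.

Several tools are borrowed. Counting means by ultrafilters along a disjoint F\o lner net goes back to Chou and Yang, and we follow \cite{H2}. Proposition~\ref{discrete quotient} uses the permanently positive sets of \cite{Gra,Rud,Ros}; its two-element case is in the spirit of \cite{RT}, and we claim no priority for it. That a spectral gap forces uniqueness is due to del Junco and Rosenblatt \cite{dJR}. The commutator argument in Lemma~\ref{jordan} comes from Frobenius' proof of Jordan's theorem, see \cite[\S36]{CR}.
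\end{point}

\section*{Definitions}

\begin{point}
Left Haar measure is written $|E|$ and cardinality $\#E$. We take $L_\infty(G)=L_1(G)^*$, so ``measurable'' means locally measurable. Put $l_x\phi(y)=\phi(x^{-1}y)$ and $r_t\phi(y)=\phi(yt)$. The group acts on means from the right by $(\mu t)(\phi)=\mu(r_t\phi)$. In terms of sets, $(\mu t)(Et)=\mu(E)$. This action preserves $\LIM(G)$ and $\TLIM(G)$, and its fixed points form $\RIM(G)$.

Let $P_1(G)$ be the set of probability densities in $L_1(G)$. A mean is in $\TLIM(G)$ if it is unchanged by $\phi\mapsto h*\phi$ for all $h\in P_1(G)$. It is in $\TIM(G)$ if it is also unchanged by each $\phi\mapsto\int h(t)\,r_t\phi\,dt$.

We call $f\in P_1(G)$ \emph{$(F,\delta)$-invariant} if $\|l_xf-f\|_1<\delta$ for all $x\in F$, and apply the same term to a set through its normalized indicator. Two standard facts will be used, see \cite[Chapter II]{H2}. An amenable group has compact $(C,\delta)$-invariant sets for all compact $C$ and $\delta>0$. Every left-invariant mean is the weak$^*$ limit of a net in $P_1(G)$ with $\|l_xf_\alpha-f_\alpha\|_1\to0$ for each $x$ (Day's theorem).
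\end{point}

\begin{point}\label{singular}
Means $\mu,\nu$ are \emph{mutually singular} if $\mu\wedge\nu=0$. Equivalently, for each $\epsilon>0$ some set has $\mu(E)>1-\epsilon$ and $\nu(E)<\epsilon$. In general $\|\mu-\nu\|=2-2\|\mu\wedge\nu\|$.

If $\mu$ and $\nu$ are left-invariant, so is $\mu\wedge\nu$. If they are extreme in $\LIM(G)$, then $\mu\wedge\nu$ is therefore a multiple of each. Hence distinct extreme points of $\LIM(G)$ are mutually singular.
\end{point}

\begin{lem}\label{distance}
Let $\mu$ be a mean and $j$ a positive integer.
\begin{enumerate}
\item If $\mu$ has $j$ mutually singular right translates, then $\dist(\mu,\RIM(G))\ge2-2/j$.
\item If $\mu$ is fixed by a subgroup of index $j$, then the average $\nu$ of its translates over the cosets is right-invariant, and $\|\mu-\nu\|\le2-2/j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $\nu\in\RIM(G)$, the $j$ functionals $(\mu\wedge\nu)t_i=\mu t_i\wedge\nu$ are mutually singular and dominated by $\nu$. Their sum is thus dominated by $\nu$, which gives $\|\mu\wedge\nu\|\le1/j$.

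(2) Right translation permutes the cosets, and $\nu\ge\mu/j$.
\end{proof}

\begin{defn}
A compact group $K$ has a \emph{spectral gap} if there are a finite $S\subset K$ and $c>0$ such that
\[\sum_{x\in S}\|\sigma(x)v-v\|^2\ge c\|v\|^2\]
for every nontrivial irreducible continuous unitary representation $\sigma$ and every vector $v$. Finite groups have a spectral gap, and the property passes to quotients and finite products. Compact connected semisimple Lie groups have it by \cite{Mar,Sul,Dri}, see also \cite{BdS}.

For a compact normal subgroup $K$ of $G$, let $H_K$ be the preimage of $\FC(G/K)$. Define
\[b(G)=[G:B(G)],\qquad n(G)=\min\{[G:H_K]: K\text{ is compact, normal, and has a spectral gap}\}.\]
Every infinite index is recorded as $\infty$, and $2/\infty=0$. A sequence of length $\infty$ is one indexed by the positive integers.
\end{defn}

\section*{Separated sets}

\begin{point}\label{separated}
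Fix a finite or infinite sequence $t_1,t_2,\dots$ in $G$. If $j$ exceeds its length, then $t_1,\dots,t_j$ stands for the whole sequence. A set $E$ is \emph{$j$-separated} if $Et_1,\dots,Et_j$ are pairwise disjoint.

If $\mu t_1,\dots,\mu t_j$ are mutually singular, there are $j$-separated sets with $\mu(E)$ arbitrarily close to $1$. Indeed, take disjoint sets $E_i$ with $(\mu t_i)(E_i)$ close to $1$, and put $E=\bigcap_i E_it_i^{-1}$.
\end{point}

\begin{point}\label{index set}
Let $\mathcal K$ be a family of $\kappa$ compact sets which is closed under finite unions and whose interiors cover $G$. For compact $G$ this is $\{G\}$. Direct $\Gamma=\mathcal K\times\{1,2,\dots\}$ by increasing both coordinates, and let $\Gamma^*$ be the set of ultrafilters on $\Gamma$ containing every tail. Each tail has cardinality $\#\Gamma=\kappa\cdot\aleph_0$, so $\#\Gamma^*=2^{2^{\kappa\cdot\aleph_0}}$ by \cite[Theorem 3.62]{HS}.

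When $G$ is noncompact, call a set \emph{small} if fewer than $\kappa$ compact sets cover it. Inverses, finite unions and finite products of small sets are small, and $G$ is not. It follows that a small set has infinitely many disjoint left translates. Every small set lies in a small open set, which is therefore null for every left-invariant mean.

A family $\Wcal$ of measurable sets is \emph{stable} if for each $W\in\Wcal$ there is $a>0$ such that $W\setminus N\in\Wcal$ whenever $|N|<a$.
\end{point}

\begin{lem}\label{selection}
For each $\gamma$ in a well-ordered set, let $\Wcal_\gamma$ be a family of measurable sets, and let $\Theta_\gamma\subset G$ be a finite set containing $e$. Assume one of the following.
\begin{enumerate}
\item $G$ is noncompact, the order type is at most $\kappa$, and for each $\gamma$ every small set is disjoint from some compact member of $\Wcal_\gamma$.
\item The indices are $1,2,\dots$, and each $\Wcal_\gamma$ is stable and has members of arbitrarily small measure.
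\end{enumerate}
Then there are $W_\gamma\in\Wcal_\gamma$ such that $W_\beta\cap W_\gamma\Theta_\gamma=\varnothing$ for $\beta<\gamma$, and every union $W_A=\bigcup_{\gamma\in A}W_\gamma$ is measurable. In case (1) the family is locally finite.
\end{lem}
\begin{proof}
(1) Fix a compact neighborhood $V$ of $e$. Recursively choose a compact $W_\gamma\in\Wcal_\gamma$ missing the small set $\bigcup_{\beta<\gamma}VW_\beta\Theta_\gamma^{-1}$. Since $W_\gamma\cap VW_\beta=\varnothing$, the family is locally finite and each $W_A$ is closed.

(2) Recursively choose $V_\gamma\in\Wcal_\gamma$, with stability constant $a_\gamma$, so that $|V_\gamma\Theta_\gamma|<2^{-\gamma}a_\beta$ for all $\beta<\gamma$. Put $W_\beta=V_\beta\setminus\bigcup_{\gamma>\beta}V_\gamma\Theta_\gamma$.
\end{proof}

\begin{point}\label{dispersed}
Call a family $\{W_\gamma\}_{\gamma\in\Gamma}$ \emph{dispersed} if all $W_A$ are measurable and, for every $j$, the sets
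\[W_{(C,k)}\,t_i\qquad(C\in\mathcal K,\ k\ge j,\ i\le j)\]
are pairwise disjoint. Lemma~\ref{selection} produces a dispersed family if $\Wcal_{(C,j)}$ consists of $j$-separated sets and we take $\Theta_{(C,j)}=\{t_at_b^{-1}:a,b\le j\}$. For this purpose $\Gamma$ is well-ordered in type $\#\Gamma$.

Suppose the family is dispersed, and for each $p\in\Gamma^*$ a mean $\mu_p$ satisfies $\mu_p(W_A)=1$ for all $A\in p$. Then the means $\mu_pt_i$ are mutually singular for distinct pairs $(p,i)$. To see this for $(p,a)\ne(q,b)$, choose $A\in p$ and $A'\in q$ whose second coordinates are all at least $\max(a,b)$, with $A\cap A'=\varnothing$ if $p\neq q$. The sets $W_At_a$ and $W_{A'}t_b$ are disjoint and carry the two means.
\end{point}

A measurable set $W$ \emph{serves} $(C,j)\in\Gamma$ if, for each $F\subset C$ with $\#F\le j$, some $(F,1/j)$-invariant $f\in P_1(G)$ vanishes off $W$.

\begin{lem}\label{serving}
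If $\mu(W)>1-\frac1{4j}$ for some $\mu\in\LIM(G)$, then $W$ serves $(C,j)$. The sets serving $(C,j)$ form a stable family, and each of them has a compact subset serving $(C,j)$.
\end{lem}
\begin{proof}
If $f$ is $(F,\delta)$-invariant and has mass $a<1$ outside a set, then its normalized restriction to that set is $(F,\delta+4a)$-invariant. The first assertion now follows from Day's theorem.

For fixed $f$ and $\delta$, being $(\{x_1,\dots,x_j\},\delta)$-invariant is an open condition on $(x_1,\dots,x_j)$. Since $C^j$ is compact, finitely many functions and a single $\delta<1/j$ witness that $W$ serves $(C,j)$. We may delete from $W$ any set on which each of these functions has mass less than $(1/j-\delta)/4$. Absolute continuity and inner regularity give the other two assertions.
\end{proof}

\begin{prop}\label{assemble}
Suppose $G$ has more than one left-invariant mean. Suppose that for each $j$ there is $\mu\in\LIM(G)$ with $\mu t_1,\dots,\mu t_j$ mutually singular. Then there is a dispersed family such that, for every cofinal $A\subset\Gamma$, some left-invariant mean gives $W_A$ measure one. Consequently there are $\mu_p\in\LIM(G)$, $p\in\Gamma^*$, such that all the means $\mu_pt_i$ are mutually singular.
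\end{prop}
\begin{proof}
Let $\Wcal_{(C,j)}$ consist of the $j$-separated sets serving $(C,j)$. We check the hypotheses of Lemma~\ref{selection}, using a mean $\mu$ given for $j$.

If $G$ is noncompact, take a $j$-separated set with $\mu(E)>1-\frac1{4j}$. Removing a small open set does not change $\mu(E)$, so Lemma~\ref{serving} gives hypothesis (1).

Let $G$ be compact, with Haar integral $m$. We may assume $\mu\ne m$, since $m$ qualifies only when there is a single translate, and then every left-invariant mean does. Let $c<1$ be the largest number with $cm\le\mu$, and replace $\mu$ by $(\mu-cm)/(1-c)$. The translates remain mutually singular. Now $\mu\wedge m$ is left-invariant and dominated by $m$, so it is a multiple of $m$. By the choice of $c$ it is zero. Hence the set $E$ above can be taken with arbitrarily small Haar measure, and Lemma~\ref{serving} gives hypothesis (2).

We obtain a dispersed family in which $W_\gamma$ serves $\gamma$. If $A$ is cofinal, then $W_A$ supports an $(F,\delta)$-invariant density for every finite $F$ and $\delta>0$. An accumulation point of these densities is a left-invariant mean carried by $W_A$. Finally, each member of $p\in\Gamma^*$ is cofinal. By weak$^*$ compactness some $\mu_p\in\LIM(G)$ has $\mu_p(W_A)=1$ for all $A\in p$, and \ref{dispersed} applies.
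\end{proof}

\section*{Topological invariant means}

Recall that $G$ is an \emph{IN group} if $e$ has a compact neighborhood invariant under conjugation. In that case $G$ is unimodular and $B(G)$ is open. We say that a sequence $(t_i)$ \emph{escapes} if, for every $j$, each compact subset of $G$ has a $j$-separated right translate.

\begin{lem}\label{escape}
If $G$ is an IN group, every sequence taken from distinct cosets of $B(G)$ escapes. If $G$ is not an IN group, then $b(G)=\infty$ and some infinite sequence escapes.
\end{lem}
\begin{proof}
For an ultrafilter $p$ on the set $G$, let
\[B_p=\{t:\{s:sts^{-1}\in C\}\in p\text{ for some compact }C\}.\]
This is a subgroup, and $\bigcap_pB_p=B(G)$. The sets $Dst_a$ and $Dst_b$ meet only if $st_at_b^{-1}s^{-1}\in D^{-1}D$. Hence every sequence taken from distinct right cosets of a single $B_p$ escapes.

Suppose $G$ is an IN group. Ultrafilters are multiplied by the rule $A\in qp\iff\{a:a^{-1}A\in p\}\in q$, from which $B_{qp}\subset B_p$. Choose $p$ in a minimal left ideal of this semigroup \cite{HS}. For each $q$ there is $q'$ with $q'qp=p$, so $B_{qp}=B_p$.

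Let $t\in B_p$ and $t'=\lim_{s\to p}sts^{-1}$. Since $t\in B_{qp}$, the conjugates $at'a^{-1}$ stay in a compact set for all $a$ in a member of $q$. Thus $t'\in B_q$ for every $q$, that is, $t'\in B(G)$. As $B(G)$ is open and normal, $t\in B(G)$. We have shown $B_p=B(G)$, which proves the first assertion.

Now suppose $G$ is not an IN group, and fix a compact symmetric neighborhood $U$ of $e$. We claim that $\inf_s|U\cap s^{-1}Cs|=0$ for every compact $C$. If the infimum were $c>0$, the modular function would be bounded below, hence trivial, and conjugation would act unitarily on $L_2(G)$. Let $\xi$ be the vector of least norm in the closed convex hull of the functions $1_{s^{-1}Cs}$. It is conjugation-invariant, and it is nonzero because $\langle\xi,1_U\rangle\ge c$. Then $\{x:\langle l_x\xi,\xi\rangle\ge\frac12\|\xi\|^2\}$ is a compact invariant neighborhood of $e$, a contradiction.

Using the claim, choose $s_1,s_2,\dots$ so that
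\[|U\cap s_j^{-1}C_js_j|<2^{-j},\qquad C_j=(U\cup\{s_1^{\pm1},\dots,s_{j-1}^{\pm1}\})^j.\]
The union $H$ of the $C_j$ is an open subgroup, and each compact subset of $H$ lies in some $C_j$. By the Borel--Cantelli lemma, almost every $t\in U$ has $s_jts_j^{-1}\in H\setminus C_j$ for all large $j$. Let $p$ be the image of a free ultrafilter under $j\mapsto s_j$. Then $B_p\cap U$ is null. If $V$ is a neighborhood of $e$ with $V^{-1}V\subset U$, every left coset of $B_p$ meets $V$ in a null set. So $B_p$ has infinite index, and so does its subgroup $B(G)$.
\end{proof}

\begin{prop}\label{folner}
Let $G$ be noncompact and amenable, and suppose $(t_i)$ escapes. There is a topological F\o lner net with accumulation points $\mu_p\in\TLIM(G)$, $p\in\Gamma^*$, such that all the means $\mu_pt_i$ are mutually singular.
\end{prop}
\begin{proof}
Let $\Wcal_{(C,j)}$ consist of the compact $j$-separated $(C,1/j)$-invariant sets. Given a small set $Z$, take a compact $(C,1/j)$-invariant set $D$ and an element $g\notin D^{-1}ZZ^{-1}D$. Choose $s$ so that $(D\cup Dg)s$ is $j$-separated. Both $Ds$ and $Dgs$ belong to $\Wcal_{(C,j)}$, and by the choice of $g$ they cannot both meet $Z$.

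Lemma~\ref{selection} now gives a dispersed family, which is a topological F\o lner net. Let $\mu_p$ be the limit of its normalized indicators along $p$, and apply \ref{dispersed}.
\end{proof}

\begin{thm}\label{top thm}
Let $G$ be an amenable locally compact group. Then
\[\max_{\mu\in\TLIM(G)}\dist(\mu,\TIM(G))=\max_{\mu\in\TLIM(G)}\dist(\mu,\RIM(G))=2-\frac2{b(G)}.\]
If $G$ is noncompact, there are a sequence $(t_i)$ of length $b(G)$ and a topological F\o lner net with $2^{2^\kappa}$ accumulation points $\mu_p$, such that all the means $\mu_pt_i$ are mutually singular.
\end{thm}
\begin{proof}
The last assertion follows from Lemma~\ref{escape} and Proposition~\ref{folner}. With Lemma~\ref{distance}(1), it gives a mean at distance at least $2-2/b(G)$ from $\RIM(G)\supset\TIM(G)$. For compact $G$ this lower bound is zero. It remains to bound the distance to $\TIM(G)$ from above when $b(G)<\infty$.

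In that case $G$ has a compact invariant neighborhood $V$ of $e$. A compact set $Q\subset B(G)$ is covered by finitely many sets $tV$ with $t\in B(G)$, so all conjugates of $Q$ lie in one compact set $C$. Let $g\in P_1(G)$ be $(C,\epsilon)$-invariant. Since $st=(sts^{-1})s$, we have
\[|g*\phi(st)-g*\phi(s)|\le\epsilon\|\phi\|_\infty\qquad(s\in G,\ t\in Q).\]
Hence $\|g*(\psi-\phi)\|_\infty\le\epsilon\|\phi\|_\infty$ if $\psi=r_t\phi$ with $t\in Q$, or if $\psi=\int h(t)\,r_t\phi\,dt$ with $h\in P_1(G)$ supported in $Q$. Since $\epsilon$ is arbitrary, $\mu(\psi)=\mu(\phi)$ for every $\mu\in\TLIM(G)$.

So each $\mu\in\TLIM(G)$ is fixed by $B(G)$, and is unchanged by right averages supported in $B(G)$. The average $\nu$ of Lemma~\ref{distance}(2) lies in $\TLIM(G)\cap\RIM(G)$. Splitting an arbitrary $h\in P_1(G)$ along the cosets of $B(G)$ shows that $\nu\in\TIM(G)$. Finally, $\|\mu-\nu\|\le2-2/b(G)$.
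\end{proof}

\section*{Quotients by compact subgroups}

\begin{point}\label{lift}
Let $M$ be a compact normal subgroup. Averaging over $M$ gives a map $P:L_\infty(G)\to L_\infty(G/M)$ which commutes with left and right translations. A mean $\nu$ on $G/M$ \emph{lifts} to $\nu\circ P$. Lifting is injective, commutes with translations, and preserves mutual singularity.

Call $M$ \emph{admissible} if $G/M$ is amenable-as-discrete. Finite intersections of admissible subgroups are admissible. If $M$ is admissible, $M'\subset M$ is closed and normal in $G$, and $M/M'$ is solvable or locally finite, then $M'$ is admissible. Groups with finite conjugacy classes are amenable-as-discrete, so $M$ is admissible whenever $[G:H_M]<\infty$.
\end{point}

\begin{prop}\label{sufficiency}
Let $K$ be a compact normal subgroup with a spectral gap. Every $\mu\in\LIM(G)$ is lifted from $G/K$, and $\mu t=\mu$ for all $t\in H_K$.
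\end{prop}
\begin{proof}
Take $f_\alpha\to\mu$ as in Day's theorem, and put $\xi_\alpha=f_\alpha^{1/2}$. Then $\|l_x\xi_\alpha-\xi_\alpha\|_2^2\le\|l_xf_\alpha-f_\alpha\|_1\to0$. Write $P$ also for averaging over $K$ on $L_2(G)$. Its kernel is a sum of nontrivial irreducible representations of $K$, so the gap gives $\|\xi_\alpha-P\xi_\alpha\|_2\to0$. Thus $\mu$ is also the limit of the $K$-invariant functions $(P\xi_\alpha)^2$, and it is lifted from $G/K$.

For the second assertion we may now assume $K=\{e\}$. Let $u_1,\dots,u_k$ be the conjugates of $t$. The closed sets $X_a=\{x:xtx^{-1}=u_a\}$ partition $G$, and $u_aX_a=X_at=X_a$. If $\phi$ vanishes off $X_a$, then $r_t\phi=l_{u_a^{-1}}\phi$. Summing over $a$ gives $\mu t=\mu$.
\end{proof}

\begin{prop}\label{discrete quotient}
Let $M$ be admissible, and let $t_1,\dots,t_n$ lie in distinct cosets of $H_M$. There is $\mu\in\LIM(G)$ with $\mu t_1,\dots,\mu t_n$ mutually singular.
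\end{prop}
\begin{proof}
By \ref{lift} we may assume $M=\{e\}$. We may also assume $n\ge2$, so $G$ is infinite. If $G$ is discrete, apply Lemma~\ref{escape} and Proposition~\ref{folner}.

Otherwise, choose a $\sigma$-compact open subgroup $H$ containing the $t_a$, in which each $t_at_b^{-1}$ with $a\ne b$ has infinitely many conjugates. Apply Lemma~\ref{escape} to $H$ with the discrete topology. For each $x\in H^j$ it gives $s\in H$ such that $\{x_1s,\dots,x_js\}$ is $n$-separated. This finite set has an $n$-separated open neighborhood $D\subset H$. In turn, $x$ has a compact neighborhood $O\subset H^j$ such that $y_1s,\dots,y_js\in D$ for all $y\in O$. Choose a sequence of such pairs $(O_k,D_k)$ so that the $O_k$ cover $\bigcup_jH^j$.

Let $\Wcal_k$ consist of the sets $W\subset D_k$ of finite measure such that
\[|y_1^{-1}W\cap\dots\cap y_j^{-1}W|>0\quad\text{for all }y\in O_k.\]
The left side is continuous in $y$, so it has a positive minimum on $O_k$. It decreases by at most $j|N|$ when $N$ is removed from $W$. Hence $\Wcal_k$ is stable. Being nondiscrete and $\sigma$-compact, $H$ has dense open subsets $\Omega$ of arbitrarily small measure \cite[Chapter II]{H2}, and each $D_k\cap\Omega$ belongs to $\Wcal_k$.

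Apply Lemma~\ref{selection}(2) with $\Theta_k=\{t_at_b^{-1}:a,b\le n\}$. The union of the selected sets is an $n$-separated set $E_0\subset H$, any finitely many of whose left $H$-translates meet in positive measure. Let $Y$ be a transversal for $G/H$ and put $E=YE_0$. This set is measurable and $n$-separated. If $x=yh$ with $y\in Y$ and $h\in H$, then $x^{-1}E\supset h^{-1}E_0$. So any finitely many left $G$-translates of $E$ meet in a set that is not locally null.

The means giving measure one to every left translate of $E$ therefore form a nonempty compact convex set, invariant under left translations. Since $G$ is amenable-as-discrete, this set contains a left-invariant mean $\mu$. The means $\mu t_a$ are carried by the disjoint sets $Et_a$.
\end{proof}

\section*{Forcing a spectral gap}

Let $K$ be compact. We say that a finite set $T\subset K$ \emph{detects} $K$ with constant $\epsilon>0$ if
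\[\max_{u\in T}\|\sigma(u)-I\|>\epsilon\]
for every nontrivial irreducible $\sigma$. This asks that some vector be moved, whereas a spectral gap asks that every vector be moved. We first find detecting sets, and then use right invariance of means to pass from the weaker property to the stronger one.

\begin{lem}\label{jordan}
Let $K$ be a compact group. Assume $K/M$ is finite whenever $M$ is a closed, topologically characteristic subgroup and $K/M$ is solvable or of finite exponent. Let $R\subset K$ be a dense subgroup containing a positive power of each element of $K$. Then some finite $T\subset R$ detects $K$.
\end{lem}
\begin{proof}
List, with distinct kernels, all quotients $Q_\iota$ of $K$ that are nonabelian finite simple groups or connected simple Lie groups with trivial center. The map $K\to\prod_\iota Q_\iota$ is onto, by Goursat's lemma and compactness. Choose $t\in K$ as follows. In each finite $Q_\iota$ its image has the largest possible order. In each connected $Q_\iota$ its image has the eigenvalue $e^{\ii}$ in the adjoint representation.

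Fix $k\ge1$ with $t^k\in R$. If $t^k$ is trivial in $Q_\iota$, then $Q_\iota$ is finite of exponent dividing $k!$. By hypothesis there are only finitely many such $\iota$, and $K/\overline{[K,K]}$ has finite order $q$. Let $T$ consist of $t^k$ and finitely many elements of $R$ that map onto each of these finitely many finite quotients.

Choose $0<\epsilon<\frac12$ so that $2\epsilon<|e^{\ii k}-1|$, and so that $\epsilon<|\zeta-1|$ for every $q$th root of unity $\zeta\ne1$. Suppose $\sigma$ is irreducible and $\|\sigma(u)-I\|\le\epsilon$ for all $u\in T$. We must show that the compact Lie group $L=\sigma(K)$ is trivial.

Let $X$ be the set of $L$-conjugates of elements of $\sigma(T)$. Every element of $X$ is within $\epsilon$ of $I$. A nontrivial compact Lie group has a quotient that is nontrivial abelian or simple of one of the two listed kinds, and $T$ survives in every such quotient of $K$. Hence $X$ generates a dense subgroup of $L$.

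\emph{The component group is nilpotent.} Unitary matrices satisfy
\[\|[a,b]-I\|\le2\|a-I\|\,\|b-I\|,\qquad [a,b]=aba^{-1}b^{-1}.\]
So iterated commutators of $j$ elements of $X$ are within $\epsilon(2\epsilon)^{j-1}$ of $I$. For large $j$ they all lie in the identity component $L^0$. Since $X$ generates $L/L^0$, this group is nilpotent.

\emph{The identity component is abelian.} Let $\sfr$ be the semisimple part of the Lie algebra of $L$, with the Hilbert--Schmidt norm. For $a\in X$ we have $\|\Ad a-I\|\le2\epsilon<1$. The eigenvalues of $\Ad a$ on $\sfr_{\mathbb C}$ are thus $e^{\ii\theta}$ with $|\theta|<\pi/3$, and these angles add when eigenvectors are bracketed. Therefore the principal logarithm of $\Ad a$ is a derivation of $\sfr$, and $\Ad a$ lies in the compact group $\Int(\sfr)$ of inner automorphisms.

It follows that $L$ acts on $\sfr$ as $\Int(\sfr)$. If $\sfr$ had a simple ideal, that ideal would be the adjoint representation of a connected $Q_\iota$. Then $e^{\ii k}$ would be an eigenvalue of $\Ad\sigma(t^k)$, contrary to the choice of $\epsilon$. So $\sfr=0$.

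\emph{Conclusion.} We have shown that $L$ is solvable. Thus $\sigma$ is trivial on a term of the closed derived series of $K$, and $L$ is finite by hypothesis. Given $a,b\in X$, put $b_0=b$ and $b_{j+1}=[a,b_j]$. These matrices are within $\epsilon$ of $I$ and converge to $I$, so they are eventually equal to $I$.

Suppose $b_{j+2}=I$. Then $a$ commutes with $a'=b_jab_j^{-1}$. If $a\ne a'$, they have a common unit eigenvector $v$ with different eigenvalues. In that case $v$ and $b_j^{-1}v$ lie in different eigenspaces of $a$, so $\|b_j-I\|\ge\sqrt2$, which is false. Hence $b_{j+1}=I$, and by descent $b_1=I$.

So $L$ is abelian and $a^q=I$ for each $a\in X$. The choice of $\epsilon$ forces $a=I$, and $L$ is trivial.
\end{proof}

Let $K$ be a compact normal subgroup of $G$. An \emph{$(F,\delta)$-space} is a nonzero finite-dimensional space $\Vcal\subset L_2(G)$ of compactly supported functions with two properties:
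\begin{enumerate}
\item $\Vcal$ is invariant under right translation by $K$, and has no nonzero vector fixed by it;
\item $\|l_x\xi-\xi\|_2<\delta$ for all $x\in F$ and all unit vectors $\xi\in\Vcal$.
\end{enumerate}
Since $K$ is normal, every right translate $r_s\Vcal$ is again an $(F,\delta)$-space.

\begin{lem}\label{spaces}
If $K$ is admissible and has no spectral gap, then $(F,\delta)$-spaces exist for all finite $F\subset G$ and $\delta>0$.
\end{lem}
\begin{proof}
Fix $0<\eta<\delta/3$. Choose a finite $Y\subset G$ mapping injectively onto a set $\bar Y\subset G/K$ with $\#(x\bar Y\setminus\bar Y)\le\eta^2\#Y$ for all $x\in F$. Put $S=K\cap Y^{-1}FY$. Choose a compact neighborhood $U=KU$ of $e$ such that the sets $yU$, $y\in Y$, are disjoint.

The left and right actions of $K$ on $L_2(U)$ commute and have the same fixed vectors. Every irreducible $\sigma$ occurs in the left action. Indeed, a $\sigma$-isotypic function on $K$ extends to a continuous function supported in $U$, and the $\sigma$-isotypic part of the extension has the same restriction to $K$.

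Since $K$ has no gap, the operator $\sum_{c\in S}(l_c-I)^*(l_c-I)$ has an eigenvalue less than $\eta^2$ on some nontrivial isotypic component. The corresponding eigenspace in that component is invariant under the right action of $K$, and has no nonzero fixed vector. Let $\Vcal_0$ be an irreducible subspace of it for the right action, and put
\[\Vcal=\Big\{\sum_{y\in Y}l_y\zeta:\zeta\in\Vcal_0\Big\}.\]
Property (1) is clear. Let $\xi=\sum_yl_y\zeta$ and $x\in F$. For all but at most $\eta^2\#Y$ elements $y$ we can write $xy=y'c$ with $y'\in Y$ and $c\in S$. So $l_x\xi-\xi$ splits into three sums: the terms $l_{y'}(l_c\zeta-\zeta)$, the remaining terms of $l_x\xi$, and the remaining terms of $-\xi$. Within each sum the supports are disjoint, and each sum has norm at most $\eta\|\xi\|_2$. This proves (2).
\end{proof}

\begin{prop}\label{gap}
Let $G$ be unimodular, with more than one left-invariant mean. Let $K$ be admissible, and suppose $T\subset K$ detects $K$. If $\mu u=\mu$ for all $u\in T$ and $\mu\in\LIM(G)$, then $K$ has a spectral gap.
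\end{prop}
\begin{proof}
Suppose not, and let $\epsilon$ be the detection constant. We will construct a left-invariant mean that is moved by $T$.

We first attach a density to each $(F,\delta)$-space $\Vcal$. By property (1), there are $u\in T$ and a unit vector $\xi\in\Vcal$ with $\|r_u\xi-\xi\|_2>\epsilon$. One of the four functions $(\operatorname{Re}\xi)^\pm$, $(\operatorname{Im}\xi)^\pm$, call it $h$, has $\|r_uh-h\|_2>\epsilon/4$. In particular $\epsilon/8<\|h\|_2\le1$. The density $f=h^2/\|h\|_2^2$ satisfies
\begin{equation}\label{density}
\|r_uf-f\|_1>\frac{\epsilon^2}{16},\qquad
\|l_xf-f\|_1\le\frac{16}{\epsilon}\|l_x\xi-\xi\|_2\quad(x\in G).
\end{equation}

For fixed $\Vcal$, being an $(\{x_1,\dots,x_j\},1/j)$-space is an open condition on $(x_1,\dots,x_j)$. By Lemma~\ref{spaces}, finitely many spaces account for all of $C^j$, for each $(C,j)\in\Gamma$. So there is a family $\{\Vcal_\alpha\}$ of at most $\#\Gamma$ spaces which contains an $(F,\delta)$-space for every finite $F$ and $\delta>0$.

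We now construct means $\nu_\alpha$, elements $u_\alpha\in T$ and one function $\Phi\in L_\infty(G)$ such that
\begin{equation}\label{witness}
\nu_\alpha(\Phi-r_{u_\alpha}\Phi)>\epsilon^2/16\quad\text{for all }\alpha,
\end{equation}
and such that, for every finite $F$ and $\delta>0$, left translations by $F$ move some $\nu_\alpha$ by less than $\delta$ in norm.

\emph{Noncompact case.} Let $D_\alpha=D_\alpha K$ be a compact set supporting $\Vcal_\alpha$. Every small set is missed by some right translate of $D_\alpha$. By Lemma~\ref{selection}(1) we can replace the $\Vcal_\alpha$ by right translates so that the $D_\alpha$ become disjoint and locally finite. After this replacement, attach $f_\alpha$ and $u_\alpha$ to $\Vcal_\alpha$ as in \eqref{density}. Choose a real function $\phi_\alpha$ supported in $D_\alpha$ with
\begin{equation}\label{test}
\|\phi_\alpha\|_\infty\le1,\qquad\int f_\alpha\,(\phi_\alpha-r_{u_\alpha}\phi_\alpha)>\epsilon^2/16.
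\end{equation}
Since $D_\alpha u_\alpha=D_\alpha$, we may take $\nu_\alpha=f_\alpha$ and $\Phi=\sum_\alpha\phi_\alpha$.

\emph{Compact case.} Here the family is countable. Attach $f_\alpha$ and $u_\alpha$ to $\Vcal_\alpha$. If $\Vcal_\alpha$ was chosen for $j$-tuples, perturb $f_\alpha$ by less than $1/j$ in norm to make it continuous, keeping the first inequality in \eqref{density}. Choose a continuous real $\phi_\alpha$ satisfying \eqref{test}.

Apply Proposition~\ref{assemble} to the one-term sequence $e$, and split $\Gamma$ into infinitely many cofinal sets. This gives disjoint sets $E_\alpha$ and means $\mu_\alpha\in\LIM(G)$ with $\mu_\alpha(E_\alpha)=1$. Put
\[\nu_\alpha(\psi)=\mu_\alpha(f_\alpha\psi),\qquad\Phi=\sum_\alpha1_{E_\alpha}\phi_\alpha.\]
Each $\mu_\alpha$ agrees with the Haar integral on continuous functions. Hence $\nu_\alpha$ is a mean, and
\[|\nu_\alpha(l_{x^{-1}}\psi-\psi)|=|\mu_\alpha((l_xf_\alpha-f_\alpha)\psi)|\le\|l_xf_\alpha-f_\alpha\|_1\|\psi\|_\infty.\]
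By hypothesis $\mu_\alpha u_\alpha=\mu_\alpha$, so $E_\alpha\cap E_\alpha u_\alpha^{-1}$ has $\mu_\alpha$-measure one. On this set $\Phi-r_{u_\alpha}\Phi$ equals $\phi_\alpha-r_{u_\alpha}\phi_\alpha$. Thus \eqref{witness} follows from \eqref{test}.

In either case, choose a suitable $\nu_\alpha$ for each $(F,\delta)$, and let $\nu$ be an accumulation point of this net. Then $\nu\in\LIM(G)$. Since $T$ is finite, \eqref{witness} gives $\nu(\Phi-r_u\Phi)\ge\epsilon^2/16$ for some $u\in T$. This contradicts $\nu u=\nu$.
\end{proof}

\section*{Arbitrary invariant means}

\begin{point}\label{cited}
We need three structure theorems.
\begin{enumerate}
\item A locally compact group with precompact conjugacy classes has a compact normal subgroup with quotient $\mathbb R^d\times D$, where $D$ is discrete and has finite conjugacy classes \cite[Theorem 2.2]{Liu}.
\item A group whose conjugacy classes have bounded finite size has finite commutator subgroup \cite{Neu}.
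\item A compact torsion group is locally finite \cite{Zel}.
\end{enumerate}
Statement (2) applies to every compact group with finite conjugacy classes. Indeed, by Baire's theorem one of the closed sets $\{t:t\text{ has at most }j\text{ conjugates}\}$ has interior. Finitely many of its translates cover the group, so the class sizes are bounded.
\end{point}

\begin{prop}\label{structure}
Suppose $G$ has more than one left-invariant mean, and none of them has infinitely many mutually singular right translates. Then $n(G)<\infty$.
\end{prop}
\begin{proof}
By Theorem~\ref{top thm}, $b(G)<\infty$. By Lemma~\ref{escape}, $G$ is unimodular and $B(G)$ is open. Apply \ref{cited}(1) to $B(G)$. The resulting compact subgroup has finitely many $G$-conjugates, and their product is admissible. So admissible subgroups exist.

The groups $H_M$, with $M$ admissible, form a downward directed family. Let $H$ be their intersection. Suppose $t_1,t_2,\dots$ lie in infinitely many distinct cosets of $H$. Then each finite initial segment lies in distinct cosets of some $H_M$, and Propositions~\ref{discrete quotient} and~\ref{assemble} contradict the hypothesis. Hence $[G:H]<\infty$, and $H=H_{M_0}$ for some admissible $M_0$.

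If $M\subset M_0$ is admissible, then $M_0\subset H=H_M$. So the compact group $M_0/M$ has finite conjugacy classes, and its commutator subgroup is finite. Put $K_0=\overline{[M_0,M_0]}$. Then $K_0$ is admissible, and
\begin{equation}\label{finite index}
\text{every admissible subgroup of $G$ contained in $K_0$ has finite index in $K_0$.}
\end{equation}

Let $R$ be the normal subgroup of those $t\in G$ that fix every left-invariant mean. We claim that each $t\in G$ has a positive power in $R$. If not, the Krein--Milman theorem gives, for each $j$, an extreme $\mu\in\LIM(G)$ with $\mu t^{j!}\ne\mu$. The extreme points $\mu t,\dots,\mu t^j$ are then distinct, hence mutually singular by \ref{singular}. Proposition~\ref{assemble}, applied to $t,t^2,\dots$, again contradicts the hypothesis.

Put $K=\overline{R\cap K_0}$. The quotient $K_0/K$ is a compact torsion group, so $K$ is admissible by \ref{cited}(3). For the same reason, a closed topologically characteristic subgroup of $K$ is admissible if its quotient is solvable or of finite exponent. By \eqref{finite index}, every such quotient is finite.

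Lemma~\ref{jordan} now provides a finite subset of $R\cap K$ that detects $K$. By Proposition~\ref{gap}, $K$ has a spectral gap. Since $H_K=H$ has finite index, $n(G)<\infty$.
\end{proof}

\begin{thm}\label{main thm}
Let $G$ be a locally compact group with more than one left-invariant mean; for instance, any noncompact amenable group. Then
\[\max_{\mu\in\LIM(G)}\dist(\mu,\RIM(G))=2-\frac2{n(G)}.\]
Moreover, there are a sequence $(t_i)$ of length $n(G)$ and $2^{2^{\kappa\cdot\aleph_0}}$ left-invariant means $\mu_p$, such that all the means $\mu_pt_i$ are mutually singular. In particular, if $n(G)=\infty$, each $\mu_p$ is singular to every right-invariant mean.
\end{thm}
\begin{proof}
If $n(G)=\infty$, Proposition~\ref{structure} gives a left-invariant mean with infinitely many mutually singular right translates.

If $n(G)<\infty$, let $K$ attain the minimum in its definition. Proposition~\ref{sufficiency} and Lemma~\ref{distance}(2) bound every distance by $2-2/n(G)$. Also $K$ is admissible, so Proposition~\ref{discrete quotient} gives a left-invariant mean with $n(G)$ mutually singular right translates.

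In both cases Proposition~\ref{assemble} produces the means $\mu_p$, and Lemma~\ref{distance}(1) shows that they attain the stated distance.
\end{proof}

\begin{cor}\label{main cor}
An amenable locally compact group satisfies $\LIM(G)=\RIM(G)$ if and only if one of the following holds.
\begin{enumerate}
\item $G$ is compact, and the Haar integral is its only left-invariant mean.
\item $G$ has a compact normal subgroup $K$ with a spectral gap such that $G/K$ has finite conjugacy classes.
\end{enumerate}
\end{cor}
\begin{proof}
Inversion exchanges $\LIM(G)$ and $\RIM(G)$, so they are equal as soon as the first is contained in the second. By Theorem~\ref{top thm}, a group with exactly one left-invariant mean is as in (1), and that mean is right-invariant. For all other amenable groups, Theorem~\ref{main thm} says that the inclusion holds exactly when $n(G)=1$.
\end{proof}

\begin{cor}\label{explicit}
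In each of the following cases, the distance formula of Theorem~\ref{main thm} holds without any assumption on the number of means.
\begin{enumerate}
\item If $G$ is amenable-as-discrete, then $n(G)=[G:\FC(G)]$.
\item If $G$ is an amenable Lie group, and $S$ is its largest compact connected semisimple normal subgroup, then $n(G)=[G/S:\FC(G/S)]$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The trivial subgroup gives $n(G)\le[G:\FC(G)]$. By Proposition~\ref{sufficiency}, no left-invariant mean has more than $n(G)$ right translates, so Proposition~\ref{discrete quotient} gives the reverse inequality. It also shows that the index is $1$ if the mean is unique.

(2) Let $K$ be a compact Lie group with a unique left-invariant mean. By lifting, $K/[K^0,K^0]$ also has a unique one. This quotient is virtually abelian, so it is finite, because infinite compact groups that are amenable-as-discrete have more than one left-invariant mean \cite{Gra,Rud}. Hence $K^0$ is semisimple. In particular, if $G$ itself has a unique mean, then $G/S$ is finite and $n(G)=1$.

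In general $S$ has a spectral gap, so $n(G)\le[G:H_S]$. Any compact normal $K$ with a spectral gap has a unique mean, by Proposition~\ref{sufficiency} applied to $K$ itself. Therefore $K^0\subset S$ and $KS/S$ is finite. It follows that $H_K\subset H_{KS}=H_S$, which gives the reverse inequality.
\end{proof}

\begin{point}
The table lists the greatest distance to $\RIM(G)$ in some examples. Here $\Lambda$ is a finite subgroup of $\mathrm{GL}_d(\mathbb Z)$. The reduced Heisenberg group is the real Heisenberg group modulo an infinite cyclic central subgroup.
\[
\begin{array}{l|c|c}
G&\text{from }\TLIM(G)&\text{from }\LIM(G)\\\hline
\mathrm U(d),\quad \mathrm{SO}(3)\times\mathbb R&0&0\\
\mathrm O(2)&0&1\\
\mathbb T^d\rtimes\Lambda&0&2-2/\#\Lambda\\
\mathbb Z^d\rtimes\Lambda&2-2/\#\Lambda&2-2/\#\Lambda\\
\text{reduced Heisenberg group}&0&2
\end{array}
\]
\end{point}

\end{document}
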